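\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Biharmonic orbits of hyperpolar actions]{Biharmonic orbits of hyperpolar actions on compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which hyperpolar actions on irreducible symmetric spaces of compact type have a proper biharmonic orbit. The cohomogeneity is arbitrary, and the action need not be a commutative Hermann action. Apart from finitely many actions in each cohomogeneity greater than two, we also decide whether a regular orbit can be proper biharmonic. In particular, every isotropy action has such an orbit.
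\end{abstract}

\maketitle

\section{Introduction}
A map $\varphi$ between Riemannian manifolds is harmonic when its tension field $\tau(\varphi)$ vanishes. It is {\em biharmonic}, in the sense of Eells and Lemaire \cite{EL}, when it is stationary for
$$
E_2(\varphi)=\frac12\int_M|\tau(\varphi)|^2\,v_g .
$$
The Euler--Lagrange equation is due to Jiang \cite{J}. A biharmonic submanifold which is not minimal is called {\em proper biharmonic}. B.Y. Chen conjectured that Euclidean space contains none (see \cite{FHY} for recent developments). Compact symmetric spaces contain many, and one would like to know which group actions produce them.

Ohno, Sakai and Urakawa \cite[Theorem 6.1]{OSU1} answered this for commutative Hermann actions of cohomogeneity one on $G/K$ with $G$ simple. Homogeneous hypersurfaces were also studied by Inoguchi and Sasahara \cite{IS} and by Balado-Alves and Siffert \cite{BS}. The exceptional actions related to $G_2$ were treated by Enoyoshi \cite{E} and by Ohno and Sasaki \cite{OS}. The closest work in higher codimension is \cite{OSU2}. It gives the biharmonic equation for commutative Hermann actions and solves it for singular orbits in cohomogeneity two; it also considers cohomogeneity one actions on Lie groups. In these classifications the unknown is a single real number, whereas the regular orbits in cohomogeneity $r$ lead to a nonlinear system in $r$ unknowns.

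In this paper we treat every hyperpolar action on an irreducible symmetric space of compact type, simple Lie groups included. Such an action belongs to one of three classes:
\begin{enumerate}
\item Some regular orbit is proper biharmonic.
\item Proper biharmonic orbits exist, and all of them are singular.
\item Every biharmonic orbit is minimal.
\end{enumerate}
We determine the third class completely, in every cohomogeneity (cf. Theorem~\ref{main}). We also separate the first two classes, except for four cases with root system $F_4$ and, in each cohomogeneity $r\ge3$, finitely many actions on real Grassmannians. For these actions we find proper biharmonic singular orbits, but do not decide whether regular ones exist.

The first class contains all isotropy actions. Several families have at least $2^{r+1}-r-2$ proper biharmonic orbits (cf. Proposition~\ref{faces}). For $r=1$ we obtain all the proper biharmonic homogeneous hypersurfaces (cf. Corollary~\ref{hyp}).

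Minimal orbits are the critical points of the logarithmic volume $f$ (cf. \cite{HTST}). Ohno \cite{O1}, working with linear isotropy representations, discussed the possibility of a similar potential for biharmonic orbits. In our setting such a potential is $\frac12|\nabla f|^2+2cf$, where $c$ is the Einstein constant.

\section{Preliminaries}
Let $M$ be a submanifold of $N$, with second fundamental form $B$, orthonormal frame $\{e_j\}$ and tension field $\tau=\sum_jB(e_j,e_j)$. Let $R$ be the curvature tensor of $N$.

\begin{theorem}[\cite{J}, {\cite[Theorems 3.2 and 3.6]{OSU1}}]
If $\tau$ is parallel in the normal bundle, then $M$ is biharmonic if and only if
\begin{equation}\label{bih}
\sum_jR(\tau,e_j)e_j=\sum_{j,k}\ip{\tau}{B(e_j,e_k)}B(e_j,e_k).
\end{equation}
For a non-minimal hypersurface in an Einstein manifold with constant $c$, this means $\|B\|^2=c$.
\end{theorem}

From now on $N$ is an irreducible symmetric space of compact type with Einstein constant $c$. Since biharmonicity is local, we take $N$ simply connected and name groups up to local isomorphism. Actions are non-transitive isometric actions of compact connected groups. An action is {\em hyperpolar} if a closed flat submanifold, called a section, meets all orbits orthogonally. Orbits of maximal dimension are {\em regular}, and the others are {\em singular}.

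If $K_1,K_2$ are symmetric subgroups of a compact semisimple group $G$, the {\em Hermann action} of $K_2$ on $G/K_1$ is hyperpolar. On a simple group, the Hermann actions are the two-sided actions of products of two symmetric subgroups and the {\em $\sigma$-actions} $g\cdot x=gx\sigma(g)^{-1}$. We reserve the latter name for outer automorphisms $\sigma$, since inner ones give the isotropy action.

\begin{theorem}[Kollross {\cite[Theorems A and B]{K}}]\label{kol}
A hyperpolar action on $N$ is orbit equivalent to a Hermann action or to one of the following actions of cohomogeneity one.
\begin{enumerate}
\item[(K1)] An action on $S^n$, $\mathbb{C}P^n$ or $\mathbb{H}P^n$ $(n\ge2)$ induced by the isotropy representation of a symmetric space of rank two, whose regular orbits in the sphere have $g=3,4$ or $6$ principal curvatures.
\item[(K2)] $\Sp(j)\Sp(1)$ on $\widetilde G_2(\mathbb{R}^{4j})$ $(j\ge2)$, $\Spin(9)$ on $\widetilde G_2(\mathbb{R}^{16})$, $G_2$ on $\widetilde G_3(\mathbb{R}^7)$, or $\SU(3)$ on $G_2/\SO(4)$.
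\item[(K3)] The action of $U\times K$ on $G$, where $U$ acts on $G/K$ as in {\rm (K1)} or {\rm (K2)}.
\item[(K4)] $G_2\times G_2$ or $G_2\times\Un(3)$ on $\Spin(7)$, or $\SU(3)\times\SU(3)$ on $G_2$.
\end{enumerate}
\end{theorem}

\section{Hermann actions and the biharmonic equation}
{\bf 3.1.}
Let $\theta_1,\theta_2$ be the involutions of a triad $(G,K_1,K_2)$; they need not commute. Write $\mathfrak g=\mathfrak k_i\oplus\mathfrak m_i$ for the canonical decompositions. Take a maximal abelian subspace $\fa\subset\mathfrak m_1\cap\mathfrak m_2$. Its dimension $r$ is the cohomogeneity. For $\alpha\in\fa$ and $\phi\in\mathbb{R}/\pi\mathbb{Z}$, put
$$
\mathfrak g(\alpha,\phi)=\{X\in\mathfrak g^{\mathbb C}\mid [H,X]=i\ip{\alpha}{H}X\ (H\in\fa),\ \theta_1\theta_2X=e^{2i\phi}X\}.
$$
The nonzero $\alpha$ which occur form a root system. Let $\cR$ be the family of functions $\lambda(H)=\ip{\alpha_\lambda}{H}+\phi$ with $\alpha_\lambda$ a positive root, each repeated $\dim\mathfrak g(\alpha_\lambda,\phi)$ times. We call $\phi$ the {\em phase}.

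Trivialize $TN$ along the section $(\exp\fa)K_1$ by parallel translation. For $X\in\mathfrak g(\alpha,\phi)$, the $\mathfrak m_1$-component of $\mathrm{Ad}(\exp(-H))(X+\theta_2X)$ is
$$
-ie^{i\phi}\sin(\ip{\alpha}{H}+\phi)\,(X-\theta_1X).
$$
Hence (cf. \cite{O2}) there is an orthogonal decomposition $\mathfrak m_1=\fa\oplus\mathfrak z\oplus\sum_{\lambda\in\cR}\mathbb{R}E_\lambda$ such that, along the section, the Killing fields of $\mathfrak k_2$ are spanned by the constant fields in $\mathfrak z$ and the fields $(\sin\lambda)E_\lambda$. Moreover $[\fa,\mathfrak z]=0$ and $(\mathrm{ad}\,\xi)^2E_\lambda=-\ip{\alpha_\lambda}{\xi}^2E_\lambda$ for $\xi\in\fa$. Thus
\begin{equation}\label{ric}
\sum_{\lambda\in\cR}\ip{\alpha_\lambda}{\xi}^2=c\,|\xi|^2 .
\end{equation}

The hyperplanes $\sin\lambda=0$ divide $\fa$ into bounded, relatively open convex {\em faces}. The open faces, called {\em cells}, correspond to regular orbits. The closure of a cell is the orbit space \cite{M}. For a face $F$ with tangent space $\fa_F$, let $\cR_F$ consist of the $\lambda$ with $\sin\lambda\ne0$ on $F$. On $F$ we define
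$$
f=\sum_{\lambda\in\cR_F}\log|\sin\lambda|,\quad v=\nabla f,\quad A=-\mathrm{Hess}\,f,\quad \Phi=\tfrac12|v|^2+2cf .
$$
By (\ref{ric}), for $\xi\in\fa_F$ we have
$$
Q(\xi):=\ip{(A-2c)\xi}{\xi}=\sum_{\lambda\in\cR_F}(\cot^2\lambda-1)\ip{\alpha_\lambda}{\xi}^2 .
$$
For commuting involutions, the equation in the next lemma goes back to \cite{OSU2}.

\begin{lemma}\label{crit}
The orbit through $(\exp H)K_1$, $H\in F$, has $\tau=-v$. It is biharmonic if and only if $Av=2cv$, that is, $H$ is a critical point of $\Phi$.
\end{lemma}
\begin{proof}
The normal space is spanned by $\fa$ and the $E_\lambda$ with $\lambda\notin\cR_F$. For such a $\lambda$, a Killing field $X$ extending $(\sin\lambda)E_\lambda$ vanishes at our point, and $\nabla_\xi X=\pm\ip{\alpha_\lambda}{\xi}E_\lambda$ for $\xi\in\fa$. A normal vector $w$ fixed by the isotropy group satisfies $\nabla_wX=0$. Since $\nabla X$ is skew, $w\perp E_\lambda$. So $w\in\fa$, and then $\ip{\alpha_\lambda}{w}=0$. Hence $w\in\fa_F$. This applies to $\tau$ and to the right side of (\ref{bih}).

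The shape operator of $\xi\in\fa_F$ vanishes on $\mathfrak z$ and has eigenvalue $-\ip{\alpha_\lambda}{\xi}\cot\lambda$ on $E_\lambda$. Therefore $\tau=-v$, and the right side of (\ref{bih}) is $(A-c)\tau$. For every Killing field $X$ of $\mathfrak k_2$, the vector $\nabla_X\tau=\nabla_\tau X$ is tangent to the orbit, so $\tau$ is parallel. Finally $\tau$ commutes with every normal vector, so the left side of (\ref{bih}) is $c\tau$.
\end{proof}

Since $f$ is strictly concave and tends to $-\infty$ on $\partial F$, exactly one point $H_0\in F$ gives a minimal orbit.

\begin{lemma}\label{exist}
A face $F$ contains a proper biharmonic orbit in each of the following cases.
\begin{enumerate}
\item $\Phi(H)<\Phi(H_0)$ for some $H\in F$.
\item $Q(\xi)<0$ at $H_0$ for some $\xi\in\fa_F$.
\item $\dim F=1$ and $Q$ is negative at some point of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Arrange $0<\lambda<\pi$ on $F$ for $\lambda\in\cR_F$, and put $\epsilon=\min\sin\lambda(H)$. With positive constants $C_i$,
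$$
\ip{v}{H_0-H}=\sum(\lambda(H_0)-\lambda(H))\cot\lambda(H)\ge C_1/\epsilon-C_2,\qquad f\ge C_3\log\epsilon .
$$
So $\Phi\to\infty$ on $\partial F$, and $\Phi$ attains its minimum. This proves (1). At $H_0$ we have $\mathrm{Hess}\,\Phi=A(A-2c)$ with $A>0$, so (2) reduces to (1). In case (3), $A\to\infty$ at both ends of $F$. Hence $A=2c$ at two points, and one of them differs from $H_0$.
\end{proof}

{\bf 3.2.}
We recall the classification of Hermann actions and their multiplicities from Matsuki \cite{M} (see also \cite{I,O2,OSU1}). The two actions of a triad have the same data. For an isotropy action, all phases are zero and $\cR$ is the positive restricted root system. Every other action is of one of the following types, after a translation of $\fa$.

We write $L_s$ for the stabilizer of an $s$-dimensional subspace in a classical group, and name exceptional triads by the Cartan labels of $G/K_1$ and $G/K_2$. The metric is scaled so that the coordinates $x_1,\dots,x_r$ are orthonormal.

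\smallskip\noindent
{\bf Type (G).} The functions $x_i\pm x_j$, $x_i$, $x_i+\frac\pi2$, $2x_i$ have multiplicities $m,p,q,k$.
\begin{center}\small
\begin{tabular}{|l|c|}\hline
&$(m,p,q,k)$\\ \hline
$(G,L_s,L_r)$, $r<s\le n/2$,&$(d,\,d(n-s-r),\,d(s-r),\,d-1)$,\\
\quad $G=\SO(n),\SU(n),\Sp(n)$&$d=1,2,4$\\ \hline
$(\SO(4r+4),\Un(2r+2),\Un(2r+2)')$&$(4,4,4,1)$\\ \hline
$\sigma$-action on $\Spin(2r+2)$, $\sigma^2=1$, $r\ge2$&$(2,2,2,0)$\\ \hline
\end{tabular}
\end{center}
The prime denotes conjugation by a reflection. The isotropy actions with root system $C_r$ or $BC_r$ also have this form, with $q=0<k$. So do those with root system $B_r$ $(r\ge3)$ or $D_r$ $(r\ge4)$, with $q=k=0$.

\smallskip\noindent
{\bf Type (S).} The functions $x_i\pm x_j$ and $x_i\pm x_j+\frac\pi2$ have multiplicities $m$ and $m'$. Each of $x_i$, $x_i+\frac\pi2$ has multiplicity $p$, and each of $x_i\pm\frac\pi4$ has multiplicity $q$. The functions $2x_i$ and $2x_i+\frac\pi2$ have multiplicities $k$ and $l$. Below, $s=2r+e\le n$ with $e\in\{0,1\}$.
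\begin{center}\small
\begin{tabular}{|l|c|}\hline
&$(m,m',p,q,k,l)$\\ \hline
$(\SU(n),\SO(n),L_r)$, $2r\le n$&$(1,1,n-2r,0,0,1)$\\
$(\SU(2n),\Sp(n),L_s)$&$(4,4,4(n-s),4e,3,1)$\\
$(\SO(2n),\Un(n),L_s)$&$(2,2,2(n-s),2e,1,0)$\\
$(\Sp(n),\Un(n),L_r)$, $2r\le n$&$(2,2,2(n-2r),0,1,2)$\\
$\sigma$-action on $\SU(2r+e)$&$(2,2,2e,0,0,2)$\\ \hline
(EV, EVII), $r=3$&$(4,4,0,0,1,0)$\\
(EI, EIII), $r=2$&$(3,3,4,0,0,1)$\\
(EII, EIII), $r=2$&$(4,2,4,0,1,0)$\\
(EVI, EVII), $r=2$&$(6,2,8,0,1,0)$\\
(EII, EIV), $r=1$&$(0,0,8,0,3,5)$\\
(EIII, EIV), $r=1$&$(0,0,8,0,7,1)$\\
(FI, FII), $r=1$&$(0,0,4,0,3,4)$\\ \hline
\end{tabular}
\end{center}

\smallskip\noindent
{\bf Type (P).} The family $\cR$ splits into pairs $\{\lambda,\lambda+\frac\pi2\}$. This holds for $(\SU(2n),\SO(2n),\Sp(n))$, for (EI, EIV), and for $K_1\times K_2$ acting on a simple group. In the last case the reason is that $(X,Y)\mapsto(X,-Y)$ commutes with $\mathrm{ad}\,\fa$ and anticommutes with $\theta_1\theta_2$.

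\smallskip\noindent
{\bf Type (F).} The root system is $F_4$. Long roots have phase $0$, and short roots have phases $0$ and $\frac\pi2$. This holds for (EI, EII), (EV, EVI), (EVIII, EIX) and the $\sigma$-action on $E_6$.

\smallskip\noindent
{\bf Type (T).} The root system is $G_2$. Long roots have phase $0$, short roots have phases $0,\pm\frac\pi3$, and all multiplicities are equal. This holds for $(\Spin(8),L_3,\sigma(L_3))$ and the $\sigma$-action on $\Spin(8)$, where $\sigma$ is triality.

\section{Biharmonic orbits of hyperpolar actions}
{\bf 4.1.}
We begin with the actions for which $Q$ is nonnegative.

\begin{proposition}\label{none}
Every biharmonic orbit is minimal for types {\rm (P)} and {\rm (T)}, and for type {\rm (S)} with $m=m'$ and $4(p+k)(q+l)>(k+l)^2$.
\end{proposition}
\begin{proof}
A biharmonic orbit has $Q(v)=0$. It is therefore enough to show that $Q(\xi)=0$ implies $\ip{v}{\xi}=0$. We omit all roots orthogonal to $\xi\in\fa_F$; the remaining functions belong to $\cR_F$.

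A pair $\{\lambda,\lambda+\frac\pi2\}$ contributes $z=2\ip{\alpha_\lambda}{\xi}\cot2\lambda$ to $\ip v\xi$ and $z^2$ to $Q(\xi)$. This settles type (P). For type (S) it gives
$$
Q(\xi)\ge4\sum_i\big((p+k)\cot^22x_i+(q+l)\tan^22x_i-k-l\big)\xi_i^2 ,
$$
which is positive for $\xi\ne0$.

For type (T), put $z_\alpha=\ip\alpha\xi\cot\ip\alpha H$ if $\alpha$ is long and $z_\alpha=3\ip\alpha\xi\cot3\ip\alpha H$ if $\alpha$ is short. The formula $\sum_{j=-1}^1\cot(y+j\pi/3)=3\cot3y$ and its derivative give $\ip v\xi=\sum z_\alpha$ and
$$
Q(\xi)=\sum z_\alpha^2+3\sum_{\rm short}\ip\alpha\xi^2-\sum_{\rm long}\ip\alpha\xi^2=\sum z_\alpha^2,
$$
up to the common multiplicity.
\end{proof}

\begin{proposition}\label{sing}
Let $r\ge2$. There is a proper biharmonic singular orbit for
\begin{enumerate}
\item type {\rm (F)}, type {\rm (G)} with $k=0<p$, and type {\rm (S)} with $q=l=0<k$;
\item type {\rm (S)} with $m=m'$, $p=q=0$ and $k\ne l$.
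\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $u$ be the coroot of the highest root. The roots orthogonal to $u$ span $u^\perp$ and occur with phase $0$. The highest root takes the value $2$ on $u$ and has only phase $0$. The remaining positive roots take the value $1$ and have phases in $\{0,\frac\pi2\}$. So $\frac\pi4u$ lies on a one-dimensional face. At this point only the highest root contributes to $Q(u)$, and its contribution is negative. Apply Lemma~\ref{exist}(3).

(2) Let $u=(1,\dots,1)$. The point $\frac\pi8u$ lies on a one-dimensional face, and there $Q(u)=0$ and $\ip vu=2r(k-l)\neq0$.
\end{proof}

{\bf 4.2.}
Consider any action of cohomogeneity one. Its two singular orbits are minimal, since their slice representations fix no nonzero vector. Let $a+1$ and $b+1$ be their codimensions and $L$ their distance. The regular orbits are equifocal. By Baba and Koike \cite[Theorem 1.1]{BK}, the orbit at distance $2Ly/\pi$ from the first singular orbit satisfies
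\begin{equation}\label{bk}
|\tau|=\frac{\pi}{2L}|a\cot y-b\tan y|,\qquad
\|B\|^2+c=\frac{\pi^2}{4L^2}\Big(\frac a{\sin^2y}+\frac b{\cos^2y}\Big).
\end{equation}
The last bracket is strictly convex, has minimum $(\sqrt a+\sqrt b)^2$, and equals $2(a+b)$ at the minimal orbit. Put $\kappa=8cL^2/\pi^2$. Then there is no proper biharmonic orbit if $\kappa<(\sqrt a+\sqrt b)^2$, and there are exactly two if $\kappa>2(a+b)$.

The cases involving $G_2$ in the next proposition were studied in \cite{E,IS,OS}; we include the short argument.

\begin{proposition}\label{exc}
The actions of $G_2$ on $\widetilde G_3(\mathbb{R}^7)$, of $\SU(3)$ on $G_2/\SO(4)$, of $G_2\times G_2$ on $\Spin(7)$ and of $\SU(3)\times\SU(3)$ on $G_2$ have exactly two proper biharmonic orbits. The other actions in {\rm (K1)--(K4)} have none.
\end{proposition}
\begin{proof}
For (K1), let $d=1,2,4$ according to the field, and use the metric induced by the unit sphere. Then $L=\pi/g$ and $c=g(a+b)/2+2(d-1)$, so
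$$
\kappa=4(a+b)/g+16(d-1)/g^2 .
$$
If $g=3$, then $a=b$ and $d=1$. If $g=6$, then $a=b$. If $g=d=4$, then $a+b=2n+1\ge5$, so $ab\ge4$. In all cases $\kappa<(\sqrt a+\sqrt b)^2$.

For the two actions on $\widetilde G_2(\mathbb{R}^n)$, use the standard metric, for which $c=n-2$. The singular orbits consist of the tangent planes of maximal and of minimal curvature at a point of $\mathbb{H}P^j$ or $\mathbb{O}P^2$. So $(a,b)=(n-5,2)$ or $(7,6)$. They are joined by the planes spanned by $e_1\cos t+e_2\sin t$ and $i(e_1\cos t-e_2\sin t)$, $0\le t\le\pi/4$, tangent to a totally geodesic $\mathbb{C}P^2$. Hence $L\le\sqrt2\,\pi/4$ and $\kappa\le n-2=a+b+1$.

For (K3), passing from $G/K$ to $G$ preserves $a,b,L$ and halves $c$. By (\ref{bk}), the condition $\|B\|^2=c$ in $G$ forces the orbit in $G/K$ to be totally geodesic, and then $\tau=0$.

The five remaining actions have the same $a,b,L$ as linear actions on $S^7=\Spin(7)/G_2$ or $S^6=G_2/\SU(3)$. Use the Killing metrics, so that $c=\frac14$ on the groups and $c=\frac12$ on their symmetric quotients. The Casimir constants of $\mathbb{R}^8$ and $\mathbb{R}^7$ are $\frac{21}{40}$ and $\frac12$, so the spheres have squared radii $\frac{40}3$ and $12$. We obtain:
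\begin{center}\small
\begin{tabular}{|l|c|c|c|}\hline
&linear action&$(a,b)$&$\kappa$\\ \hline
$G_2$ on $\widetilde G_3(\mathbb{R}^7)$&$\mathbb{R}^4\oplus\mathbb{R}^4$&$(3,3)$&$40/3$\\
$\SU(3)$ on $G_2/\SO(4)$&$\mathbb{R}^3\oplus\mathbb{R}^4$&$(2,3)$&$12$\\
$G_2\times G_2$&$\mathbb{R}\oplus\mathbb{R}^7$&$(6,6)$&$80/3$\\
$\SU(3)\times\SU(3)$&$\mathbb{R}\oplus\mathbb{R}^6$&$(5,5)$&$24$\\
$G_2\times\Un(3)$&$\mathbb{R}^2\oplus\mathbb{R}^6$&$(1,5)$&$20/3$\\ \hline
\end{tabular}
\end{center}
The first four rows have $\kappa>2(a+b)$, and the last has $\kappa<(1+\sqrt5)^2$.
\end{proof}

\section{Biharmonic regular orbits}
{\bf 5.1.}
Our first test vectors are gradients of invariant trigonometric polynomials. Liu and Terng \cite{LT} used invariant polynomials in a related way to solve the mean curvature flow of isoparametric submanifolds.

\begin{proposition}\label{faces}
For type {\rm (G)} with $k>0$, and for isotropy actions with root system $A_r$, every face of positive dimension contains a proper biharmonic orbit. So there are at least $2^{r+1}-r-2$ such orbits.
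\end{proposition}
\begin{proof}
For type (G), the field $Z=(\sin2x_i)$ is tangent to $F$ and nonzero. For the four kinds of $\lambda$, the derivative $Z\log|\sin\lambda|$ equals
$$
\cos2x_i+\cos2x_j,\quad \cos2x_i+1,\quad\cos2x_i-1,\quad2\cos2x_i .
$$
Hence $Zf=\mathrm{const}+\sum n_i\cos2x_i$ with $n_i\le2m(r-1)+p+q+2k=c-2k$. At $H_0$ we get $\ip{AZ}Z=-Z^2f=2\sum n_iZ_i^2<2c|Z|^2$, and Lemma~\ref{exist}(2) applies.

For $A_{n-1}$ with multiplicity $m$, we have $c=mn$. Extend $f$ to be constant along $(1,\dots,1)\in\mathbb{R}^n$. Put $z_j=e^{2ix_j}$, let $n_j$ be the number of indices $j'$ with $z_{j'}=z_j$, and put $D=\sum n_j<n^2$. Apply the same computation to $Z=(\mathrm{Im}\,z_j)$ and $Z'=(\mathrm{Re}\,z_j)$. At $H_0$ it gives
$$
\sum(n-n_j)z_j=0,\qquad \ip{AZ}Z+\ip{AZ'}{Z'}=2m(n^2-D).
$$
The first equation implies $|\sum z_j|\le D/n$. The squared norms of the projections of $Z,Z'$ to $\fa$ add up to $n-|\sum z_j|^2/n$. So their values of $Q$ add up to $2m(|\sum z_j|^2-D)<0$.

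The final assertion counts the faces of an $r$-simplex.
\end{proof}

\begin{proposition}\label{isoexc}
An isotropy action with exceptional root system has a proper biharmonic regular orbit.
\end{proposition}
\begin{proof}
The equation is unchanged when all multiplicities are divided by the same number. So let long roots have squared length $2$ and multiplicity $1$. Short roots then have multiplicity $m=1,2,4,8$ for $F_4$, and $1$ for $G_2$. We use the ground state identity of the Calogero--Sutherland system \cite{OP},
$$
|v|^2=\sum_{\alpha>0}\frac{m_\alpha^2|\alpha|^2}{\sin^2\ip\alpha H}-|2\rho|^2,\qquad2\rho=\sum_{\alpha>0}m_\alpha\alpha .
$$
Let $H'$ be the point where the long simple roots equal $u$ and the short ones equal $w$, and let $H=\frac23H'$.

For $E_r$, the value $ju$ is taken at $H'$ by as many positive roots as there are exponents $\ge j$. Abbreviate $iu+jw$ to $ij$. For $F_4$ the values are
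\begin{align*}
\text{long: }&10,10,20,12,22,32,14,24,34,36,46,56,\\
\text{short: }&01,01,11,21,02,12,22,13,23,33,34,35.
\end{align*}
For $G_2$ they are $10,13,23$ (long) and $01,11,21$ (short). Evaluating the finite sums gives the following bounds.
\begin{center}\small
\begin{tabular}{|l|c|c|c|c|c|}\hline
&$c$&$|2\rho|^2$&$u,\ w$&$|v(H)|^2$&$4c(f(H')-f(H))$\\ \hline
$E_6$&12&312&$15^\circ$&$<276$&$>305$\\
$E_7$&18&798&$10^\circ$&$<767$&$>814$\\
$E_8$&30&2480&$6^\circ$&$<2560$&$>2610$\\
$F_4$, $m=1$&9&156&$18^\circ,12^\circ$&$<127$&$>141$\\
$F_4$, $m=2$&12&312&$15^\circ,15^\circ$&$<276$&$>305$\\
$F_4$, $m=4$&18&792&$12^\circ,18^\circ$&$<729$&$>812$\\
$F_4$, $m=8$&30&2424&$9^\circ,21^\circ$&$<2170$&$>2490$\\
$G_2$&4&$56/3$&$39^\circ,21^\circ$&$<11$&$>13$\\ \hline
\end{tabular}
\end{center}
Both points lie in the fundamental cell, and $\Phi(H)<2cf(H')\le2cf(H_0)=\Phi(H_0)$. Apply Lemma~\ref{exist}(1).
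\end{proof}

{\bf 5.2.}
The other cases that we treat share a normal form. For $\vartheta\in\mathbb{R}^r$ put $t_i=\cos\vartheta_i$, $s_i=\sin\vartheta_i$ and
$$
f=\sum_{i<j}\log|t_i-t_j|+\sum_i\Big(a\log\Big|\sin\frac{\vartheta_i}2\Big|+b\log\Big|\cos\frac{\vartheta_i}2\Big|\Big).
$$
Now $v$ and $A$ refer to this function and to the metric $\sum d\vartheta_i^2$. Set $\nu=r-1+(a+b)/2$ and $\beta=(a-b)/2$. By (\ref{ric}), the biharmonic equation on a cell becomes
\begin{equation}\label{eq}
Av=(\nu-\gamma)v,
\end{equation}
with the following parameters.
\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}\hline
&$\vartheta$&$(a,b,\gamma)$\\ \hline
(G), $k=0$&$2x$&$(\frac pm,\frac qm,0)$\\
(S), $m=m'$&$4x$&$(\frac{p+k}m,\frac{q+l}m,\frac{r-1}2+\frac{p+q}{4m})$\\
(S), $r=2$, $q=l=0$&$2(x_1-x_2,x_1+x_2)$&$\frac1{p+k}(m,m',\frac p2)$\\ \hline
\end{tabular}
\end{center}
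A solution is {\em proper} if $v\ne0$. The substitution $\vartheta_i\mapsto\pi-\vartheta_i$ exchanges $a$ and $b$.

Products of vectors are taken componentwise. Put $P=\sum t_i$, $W=\sum s_iv_i$, $M_j=\sum s_i^2t_i^j$ and $\beta_0=(a-b)(a+b-2)/(4\nu)$. Differentiating $f$ gives
\begin{gather}
s_iv_i=\beta+\nu t_i-\sum_{j\ne i}\frac{1-t_it_j}{t_i-t_j},\qquad W=r\beta+\nu P,\label{sv}\\
\sum_{j\ne i}\frac{s_j^2}{t_i-t_j}=(\nu-1)t_i+P+\beta-s_iv_i,\qquad P+\beta=\beta_0+\frac W\nu .\label{lt}
\end{gather}
The gradient of the formula for $W$ is $As=\nu s+tv$. Since $A_{ij}=-s_is_j/(t_i-t_j)^2$ for $i\ne j$, every $h\in\mathbb{R}^r$ satisfies
\begin{equation}\label{ash}
(A(sh))_i=(\nu s_i+t_iv_i)h_i+s_i\sum_{j\ne i}\frac{s_j^2(h_i-h_j)}{(t_i-t_j)^2}.
\end{equation}
Pairing (\ref{eq}) with $s$, we see that every solution satisfies
\begin{equation}\label{zid}
\sum t_iv_i^2=-\gamma W .
\end{equation}

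\begin{proposition}\label{real}
Let $\gamma=0$, and assume that $r\ge3$ or $ab>0$. Then {\rm(\ref{eq})} has a proper solution if $\beta_0\ne0$. It also has one if $a=b$ or $(a,b)=(2,0)$, provided that $\nu\ge2$ and
\begin{equation}\label{thr}
(5\nu-3)(a-1)^2<(\nu-1)\nu^2 .
\end{equation}
\end{proposition}
\begin{proof}
We show that the minimal point $\vartheta_0$ is not a local minimum of $\Phi=\frac12|v|^2+\nu f$. Along the flow $\psi_\epsilon$ of the vector field $s$,
$$
\dot t=-s^2,\quad\dot s=ts,\quad\dot v=-\nu s-tv,\quad\dot\Phi=-\sum t_iv_i^2 .
$$
Now evaluate $t,s,A,M_j$ at $\vartheta_0$, and put $Y=ts$. Our assumption gives $M_0>0$. Give $\epsilon$ weight one and $\eta$ weight two. At $\psi_\epsilon(\vartheta_0+\eta Y)$ we have $v=-\epsilon\nu s-\eta AY$ modulo weight three. So, modulo weight five,
\begin{align*}
\Phi-\Phi(\vartheta_0)={}&-\tfrac13\nu^2M_1\epsilon^3+\tfrac14\nu^2(M_0-M_2)\epsilon^4\\
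&-\nu\ip{AY}Y\epsilon^2\eta+\tfrac12\ip{A(A-\nu)Y}Y\eta^2 .
\end{align*}
Multiplying (\ref{lt}) by $s_i^2$ and summing gives $(\nu-1)M_1=-\beta_0M_0$. If $\beta_0\ne0$, the cubic term is nonzero and we are done.

In the other cases $\beta_0=M_1=0$. By (\ref{lt}) and (\ref{ash}), $AY=(2\nu-1)Y$. With $\eta=\nu\epsilon^2/(\nu-1)$ the expansion becomes
$$
\frac{\nu^2}{4(\nu-1)}\big((\nu-1)M_0-(5\nu-3)M_2\big)\epsilon^4 .
$$
Summing (\ref{lt}) against $s_i^2t_i$ gives $(2\nu-3)M_2=M_0(M_0-1)$. Summing (\ref{sv}) against $t_i$, with $P=-\beta$, gives $(2\nu-1)(r-M_0)=r(r-1)+\beta^2$. Both for $a=b$ and for $(a,b)=(2,0)$, it follows that
$$
\frac{M_2}{M_0}=\frac{(\nu-1)^2-(a-1)^2}{(2\nu-1)(2\nu-3)} .
$$
Hence the coefficient of $\epsilon^4$ is negative exactly when (\ref{thr}) holds.
\end{proof}

{\bf 5.3.}
We turn to nonexistence. When $ab>0$ we put $h_i=v_i/s_i$, and (\ref{ash}) turns (\ref{eq}) into
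\begin{equation}\label{heq}
(t_ih_i+\gamma)h_i+\sum_{j\ne i}\frac{s_j^2(h_i-h_j)}{(t_i-t_j)^2}=0 .
\end{equation}

\begin{proposition}\label{two}
Let $r=2$ and $ab>0$. There is no proper solution in the following cases.
\begin{enumerate}
\item $\gamma\ge\frac13$, $1-|\beta|\ge\frac25\nu$ and $(1+|\beta|)^2\le4\gamma(\nu-\gamma)$.
\item $\gamma=0$ and $a=b\ge3$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take a proper solution. By symmetry, assume $t_1>t_2$ and $|h_1|\le|h_2|$. Put
$$
t=t_1,\quad T=-t_2,\quad\Delta=t+T,\quad\zeta=h_1/h_2,\quad u=(1+tT)/\Delta>1 .
$$
By (\ref{sv}), $w_1:=s_1^2h_1=\beta+\nu t-u$ and $w_2:=s_2^2h_2=\beta-\nu T+u$. Equation (\ref{heq}) for $i=2$ reads
\begin{equation}\label{star}
s_2^2(Th_2-\gamma)=(\beta+u)T-(\nu-\gamma)T^2-\gamma=s_1^2s_2^2(1-\zeta)/\Delta^2 .
\end{equation}

(1) The right side is nonnegative, so $T>0$ and $h_2>0$. By the third hypothesis, the middle expression is at most $T(u-1)=T(1-t)(1-T)/\Delta$. Hence
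$$
1-\zeta\le\frac{T\Delta}{(1+t)(1+T)}=\frac{T\Delta}{T\Delta+s_2^2+\Delta}.
$$
Thus $\zeta>0$ and $w_1>0$, which gives $t>(1-\beta)/\nu\ge\frac25$. So $\Delta>\frac75T$ and $\Delta^2\ge4tT>\frac85T$. Now (\ref{heq}) for $i=1$ yields the contradiction
$$
\gamma<\frac{s_2^2(1-\zeta)}{\zeta\Delta^2}\le\frac{Ts_2^2}{\Delta s_2^2+\Delta^2}<\frac13 .
$$

(2) Here $\nu=a+1$. If $t=T$, then $\zeta=-1$ and (\ref{star}) becomes $2\nu T^4-3T^2+1=0$, which has no real root. So $t\ne T$. The equations (\ref{heq}) say that
$$
tw_1^2/s_1^2=Tw_2^2/s_2^2=K,\qquad K:=(s_1^2w_2-s_2^2w_1)/\Delta^2 .
$$
Put $X=tT$ and $U=u^2-1>0$. The definition of $K$ gives $K\Delta=2U-a+aX$. Divide the relations $tw_1^2s_2^2-Tw_2^2s_1^2=0$ and $K(t^2-T^2)=Tw_2^2-tw_1^2$ by $t-T$, and use $u\Delta=1+X$. We obtain
\begin{equation}\label{ux}
\nu^2XU=(U-a)^2,\qquad 2U-a+aX=X(U+1-\nu^2X).
\end{equation}
Eliminating $X$ gives
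$$
\big((2a+1)U-a^2\big)\big(\nu U^2+aU-a^2\big)=0 .
$$
At $U_0=a^2/(2a+1)$ the second factor has the sign of $a^2-2a-1>0$. Hence $U\le U_0$.

Put $z=(a-U)/\nu\in(0,1)$, so that $X=z^2/U$. The inequality $\Delta^2>4X$ means $1-X>2z$, that is, $(1-z)(a-(2a+1)z)>0$. This gives $U>U_0$, a contradiction.
\end{proof}

\begin{proposition}\label{split}
No action of type {\rm (S)} with $r\ge3$ has a proper biharmonic regular orbit.
\end{proposition}
\begin{proof}
Here $m=m'$. Put $\delta=(k+l)/m$, so that $4\gamma=2\nu-\delta$. By Proposition~\ref{none}, only the following cases remain, up to exchanging $a$ and $b$:
\begin{enumerate}
\item[(i)] $b=0$ and $\delta\le\min(a,\frac12)$;
\item[(ii)] $(a,b,\delta)=(\frac34,\frac14,1)$ or $(\frac12,1,\frac32)$;
\item[(iii)] $(a,b,\delta)=(1,0,1)$.
\end{enumerate}

Take a proper solution. Let $\mu$ run over $(\vartheta_i\pm\vartheta_j)/2$, $\vartheta_i/2$ and $(\vartheta_i+\pi)/2$, and let $v_\mu=v_i\pm v_j$, $v_i$, $v_i$ respectively. Sums over $\mu$ carry the weights $1,a,b$. Then
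$$
\sum v_\mu^2=2\nu|v|^2,\quad\sum v_\mu\cot\mu=2|v|^2,\quad\sum v_\mu^2\cot^2\mu=\delta|v|^2,
$$
the last by (\ref{eq}). Apply the Cauchy--Schwarz inequality to the second sum, and also in the form $(\sum v_\mu^2)^2\le\sum v_\mu^2\sin^2\mu\cdot\sum v_\mu^2/\sin^2\mu$. We get
\begin{equation}\label{upper}
4|v|^2\le\delta r(r-1+a+b),\qquad C:=\frac{\sum v_\mu^2\cos^2\mu}{|v|^2}\le\frac{2\nu\delta}{2\nu+\delta}<\delta .
\end{equation}

We now bound $C$ from below. Put
$$
\bar t=\sum t_iv_i^2/|v|^2,\qquad S=\sum s_i^2v_i^2/|v|^2,\qquad X=W^2/|v|^2 .
$$
Expanding the cosines, and then using (\ref{lt}) and (\ref{zid}), we find
\begin{equation}\label{cc}
\begin{split}
C&=\nu-1+2S+(P+\beta)\bar t-X\\
&=\nu-1+\beta_0\bar t+2S-(1+\gamma/\nu)X .
\end{split}
\end{equation}
Keeping only the terms with one index in $\sum v_\mu^2\cot^2\mu$, Jensen's inequality gives
$$
a\,\frac{1+\bar t}{1-\bar t}+b\,\frac{1-\bar t}{1+\bar t}\le\delta .
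$$
So $\bar t\le0$ in (i) and (iii), while in (ii) $\bar t$ lies between $0$ and $(b-a)/(a+b)$. Thus $\beta_0\bar t\ge0$, unless $b=0$ and $a>2$. In that case $\nu-1-\beta_0=r-2+r\beta/\nu\ge r-1$. Since $X\le rS$ and $\gamma<\nu/2$, in all cases
\begin{equation}\label{lower}
C\ge r-2+\frac\delta2-\Big(\frac32-\frac2r\Big)X .
\end{equation}

By (\ref{zid}), $X=\bar t^{\,2}|v|^2/\gamma^2$. As $2\gamma=r-1+(a+b-\delta)/2$ and $a+b\ge\delta$, (\ref{upper}) gives
$$
X\le\omega\bar t^{\,2},\qquad\omega=\delta r(r-1+\delta)/(r-1)^2 .
$$
Also $\bar t^{\,2}\le1-S\le1-X/r$, so $X\le r\omega/(r+\omega)$. Consequently $X\le\frac57$ in (i), $X\le\frac9{16}$ and $X\le\frac7{16}$ in the two cases of (ii), and $X\le r^2/(r^2-r+1)$ in (iii).

If $r\ge4$, then $X\le\frac{16}{13}$, and (\ref{lower}) gives $C\ge\frac{10}{13}+\frac\delta2>\delta$. If $r=3$, it gives $C>\delta$ in (i) and in the first case of (ii). In the second case it gives $C>\frac43>\frac{33}{28}=2\nu\delta/(2\nu+\delta)$. All of these contradict (\ref{upper}).

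There remains (iii) with $r=3$, where $\nu=\frac52$, $\gamma=1$ and $\beta_0=-\frac1{10}$. Put $T=-\bar t\ge0$. From $C\le\frac56$, (\ref{cc}) and $X\le3S$ we get $22X\ge20+3T$. With $X\le\frac94T^2$, this forces $T\ge\frac23$ and $X\ge1$. On the other hand $X=TW$ and $3-P=(18-2W)/5$. So the inequality
\begin{equation}\label{last}
W^2\le\sum(1+t_i)v_i^2\cdot\sum(1-t_i)
\end{equation}
becomes $X(2+3T)\le18T(1-T)$. The left side is at least $4$ and the right side is at most $4$. Hence equality holds both in $X\le3S$ and in (\ref{last}). The numbers $s_iv_i$ are then equal, positive and proportional to $1-t_i$. So the $t_i$ coincide, which is impossible in a cell.
\end{proof}

\begin{proposition}\label{large}
Fix $r$, and let $\gamma=0$ and $a=b$. For all sufficiently large $a$ there is no proper solution.
\end{proposition}
\begin{proof}
Take a proper solution; implied constants depend only on $r$. Let $z$ run over the numbers $\frac12(v_i\pm v_j)\cot\frac12(\vartheta_i\pm\vartheta_j)$. The definition of $v$ and (\ref{eq}) give
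$$
a\sum t_ih_i+\sum z=|v|^2,\qquad a\sum t_i^2h_i^2+\sum z^2=\tfrac12(r-1)|v|^2 .
$$
By the Cauchy--Schwarz inequality $|v|^2=O(a)$. Hence $t_ih_i=O(1)$ and $h_i=O(\sqrt a)$. Summing (\ref{sv}) against $t_i$ then gives $t_i=O(a^{-1/2})$.

Let $\Lambda=h_i$ be a component of largest absolute value. In (\ref{heq}) for this $i$, all terms of the sum have the same sign. So $h_j-\Lambda=O(\Lambda^2a^{-3/2})=O(|\Lambda|/a)$ for all $j$. Now (\ref{zid}) gives $M_1=O(|\Lambda|a^{-2})$. But summing (\ref{lt}) against $s_i^2$ gives
$$
(\nu-1)M_1=\sum s_i^4h_i-M_0W/\nu=r\Lambda\,(1+O(1/a)).
$$
These estimates are incompatible for large $a$.
\end{proof}

\section{Main result and examples}
{\bf 6.1.}
In the following lists, a triad $(G,K_1,K_2)$ stands for both of its Hermann actions.

\begin{theorem}\label{main}
Up to orbit equivalence, every non-transitive hyperpolar action on a simply connected irreducible symmetric space of compact type occurs below. It has a proper biharmonic orbit if and only if it does not occur in {\rm (3)}.
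\begin{enumerate}
\item The following actions have a proper biharmonic regular orbit.
\begin{enumerate}
\item[(1-1)] All isotropy actions, including conjugation on a simple Lie group.
\item[(1-2)] $(G,L_s,L_r)$ with $1\le r<s\le n/2$, where $G=\SU(n)$ or $\Sp(n)$, or $G=\SO(n)$ and $s\ne n/2$.
\item[(1-3)] $(\SO(2n),L_n,L_r)$ with $2\le r<n$ and
\begin{equation}\label{ineq}
(5n-8)(n-r-1)^2<(n-2)(n-1)^2 .
\end{equation}
\item[(1-4)] $(\SO(4n),\Un(2n),\Un(2n)')$ $(n\ge2)$, and the $\sigma$-action on $\Spin(2n)$ with $\sigma^2=1$ $(n\ge3)$.
\item[(1-5)] $(\SO(2n),\Un(n),L_2)$ $(n\ge3)$ and {\rm (EIII, EIV)}.
\item[(1-6)] $G_2$ on $\widetilde G_3(\mathbb{R}^7)$, $\SU(3)$ on $G_2/\SO(4)$, $G_2\times G_2$ on $\Spin(7)$, and $\SU(3)\times\SU(3)$ on $G_2$.
\end{enumerate}

\item The following actions have proper biharmonic orbits, all of them singular.
\begin{enumerate}
\item[(2-1)] $(\SU(2r),\SO(2r),L_r)$ and the $\sigma$-action on $\SU(2r)$ $(r\ge3)$.
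\item[(2-2)] $(\SU(4r),\Sp(2r),L_{2r})$ and $(\Sp(2r),\Un(2r),L_r)$ $(r\ge2)$.
\item[(2-3)] $(\SO(2n),\Un(n),L_{2r})$ $(4\le2r\le n,\ n\ge5)$.
\item[(2-4)] {\rm (EII, EIII), (EV, EVII), (EVI, EVII)}.
\item[(2-5)] $(\SO(2n),L_n,L_2)$ $(n\ge5)$.
\end{enumerate}

\item For the following actions, every biharmonic orbit is minimal.
\begin{enumerate}
\item[(3-1)] $(\SU(2n),\SO(2n),\Sp(n))$ $(n\ge2)$ and $(\SO(2n),L_n,L_1)$ $(n\ge3)$.
\item[(3-2)] $(\SU(n),\SO(n),L_r)$ and $(\Sp(n),\Un(n),L_r)$ $(1\le r<n/2)$.
\item[(3-3)] $(\SU(2n),\Sp(n),L_s)$ with $2\le s\le n$, unless $s=n$ is even.
\item[(3-4)] $(\SO(2n),\Un(n),L_s)$ with $3\le s\le n$ and $s$ odd.
\item[(3-5)] {\rm (EI, EIII), (EI, EIV), (EII, EIV), (FI, FII)}.
\item[(3-6)] $(\Spin(8),L_3,\sigma(L_3))$ and the $\sigma$-action on $\Spin(8)$, where $\sigma$ is triality.
\item[(3-7)] The $\sigma$-action on $\SU(2r+1)$, and the action of a product of two symmetric subgroups on any simple Lie group.
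\item[(3-8)] The actions {\rm (K1)--(K4)} other than {\rm (1-6)}.
\end{enumerate}

\item The remaining actions have a proper biharmonic singular orbit.
\begin{enumerate}
\item[(4-1)] {\rm (EI, EII), (EV, EVI), (EVIII, EIX)} and the $\sigma$-action on $E_6$.
\item[(4-2)] $(\SO(2n),L_n,L_r)$ with $3\le r<n$, where {\rm(\ref{ineq})} fails. For fixed $r$ and all large $n$, no regular orbit is proper biharmonic.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The lists exhaust Theorem~\ref{kol} and Section 3.2. Indeed, the rows of type (S) not named above are covered by low-dimensional isomorphisms and triality:
\begin{itemize}
\item $(\SU(2),\SO(2),L_1)$ lies in (1-1);
\item $(\SU(4),\Sp(2),L_2)$ and $(\Sp(2),\Un(2),L_1)$ lie in (1-2);
\item $(\SU(4),\SO(4),L_2)$ and $(\SO(8),\Un(4),L_4)$ lie in (1-3);
\item the $\sigma$-action on $\SU(4)$ lies in (1-4).
\end{itemize}

For (1-1)--(1-4), Propositions~\ref{faces} and \ref{isoexc} leave only type (G) with $k=0$. We apply Proposition~\ref{real}. Here $\beta_0\ne0$, with three exceptions. The first is an isotropy action with $(a,b)=(0,0)$ or $(2,0)$; then $\nu\ge3$ and (\ref{thr}) holds. The second is the $\sigma$-action, where $a=b=1$ and (\ref{thr}) holds. The third is (1-3), where $a=b=n-r$ and $\nu=n-1$, so that (\ref{thr}) is (\ref{ineq}). Case (1-5) is part of \cite[Theorem 6.1]{OSU1}, and (1-6) is Proposition~\ref{exc}.

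Assertion (3) follows from Propositions~\ref{none} and \ref{exc}. Note that $(\SO(2n),L_n,L_1)$ has the pairing property of type (P).

The singular orbits in (2) and (4) are given by Proposition~\ref{sing}. Regular orbits in (2) are excluded by Proposition~\ref{split} when $r\ge3$, and by Proposition~\ref{two}(2) in case (2-5). In the other cases $r=2$, and $(a,b,\gamma)$ is one of
$$
(\tfrac34,\tfrac14,\tfrac12),\quad(\tfrac12,1,\tfrac12),\quad\tfrac1{2n-7}(2,2,n-4),\quad\tfrac15(4,2,2),\quad\tfrac19(6,2,4),
$$
with $n\ge5$. Each satisfies the hypotheses of Proposition~\ref{two}(1). The last statement in (4-2) is Proposition~\ref{large}.
\end{proof}

\begin{corollary}\label{hyp}
In simply connected irreducible symmetric spaces of compact type, the compact proper biharmonic homogeneous hypersurfaces are exactly those of \cite[Theorem 6.1]{OSU1}, together with two orbits of each action in {\rm (1-6)}.
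\end{corollary}
\begin{proof}
Such a hypersurface is a regular orbit of a cohomogeneity one action. Lists (2) and (4) contain no such action. The cohomogeneity one actions in (1-1)--(1-5) are those in the first two classes of \cite[Theorem 6.1]{OSU1}. Proposition~\ref{exc} counts the orbits in (1-6).
\end{proof}

\begin{remark}
The division into three classes is complete in cohomogeneity at most two. For (4-1), and for finitely many members of (4-2) for each $r$, we have not decided whether a regular orbit can be proper biharmonic. Condition (\ref{ineq}) is sharp for $r=2$; we do not know whether it is sharp for every $r$.
\end{remark}

{\bf 6.2.}
We close with explicit regular orbits of codimension two.

\smallskip\noindent
{\bf Example 1.}\quad
Consider the conjugacy class of $\mathrm{diag}(e^{2iy},1,e^{-2iy})$ in $\SU(3)$, $0<y<\pi/2$. These classes form an axis of symmetry of the cell, so $v$ and $Av$ are tangent to it. Along the axis, $Q$ is a positive multiple of $3\cot^2y+\tan^2y-8$. Hence the class is proper biharmonic exactly when $\tan^2y=4\pm\sqrt{13}$. It is minimal when $\tan^2y=3$.

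\smallskip\noindent
{\bf Example 2.}\quad
For $\SO(3)\times\SO(3)$ acting on $\widetilde G_2(\mathbb{R}^6)$ we have $a=b=1$. The steps leading to (\ref{ux}) are reversible, and $(U,X)=(\frac12,\frac18)$ is a solution. So the regular orbits with
$$
\cos2x_1\cos2x_2=-\tfrac18,\qquad(\cos2x_1-\cos2x_2)^2=\tfrac{27}{32}
$$
are proper biharmonic. By Theorem~\ref{main}, the action of $\SO(n)\times\SO(n)$ on $\widetilde G_2(\mathbb{R}^{2n})$, $n\ge3$, has a proper biharmonic regular orbit exactly when $n=3$ or $4$.

\end{document}
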